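# Zero-temperature exponents and spin-chirality locking in the one-dimensional Heisenberg spin glass with the long-range power-law interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature ordering of the classical Heisenberg chain with Gaussian couplings of size $r^{-\sigma}$ is studied rigorously. For $1<\sigma<2$, the spin-glass correlation length is proved to lie between two constant multiples of $T^{-1/(\sigma-1)}$. The susceptibility diverges with the same power, so that $\nu_{\rm SG}=\gamma_{\rm SG}=1/(\sigma-1)$. Below this length the chiral overlap is locked to the spin overlap, and the chiral correlation length and susceptibility diverge at least as fast as those of the spin. A matching upper bound for the chirality is not obtained.

## 1. Introduction

Canonical spin glasses (SGs) have nearly isotropic interactions, which makes the Heisenberg SG the natural starting point for describing them. Kawamura proposed that its chirality, the local handedness of the spin structure, freezes at a higher temperature than the spin [1]. Simulations in three dimensions have been read both for and against this spin-chirality decoupling [1,2].

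The chain with random couplings of size $r^{-\sigma}$ [3] offers a test in which $\sigma$ plays the role of a tunable dimension. Matsuda, Nakamura and Kawamura simulated it at $\sigma=1.1$ and inferred $T_{\rm SG}=0$, together with a chiral-glass (CG) transition at $T_{\rm CG}\simeq0.05$ [4]. Their spin data also showed an apparent transition near this temperature, which drifted visibly only at the largest sizes. Viet and Kawamura later reported decoupling for $0.8\lesssim\sigma\lesssim1.1$ [5], while Sharma and Young found little evidence for it in a diluted version [6].

To interpret such data one needs to know how fast correlations grow as $T\to0$. Scaling arguments give a stiffness exponent $1-\sigma$, and hence $\nu=1/(\sigma-1)$ [7]. For vector spins this is not evident, since the stiffness exponent found for infinitely many components is $3/4-\sigma$ [8]. The classical rigorous work gives absence of order for $\sigma>1$ [9] and upper bounds on vector-spin correlations [10], but not the growth of correlations.

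The closest recent work is that of Franz [11], who proved low-temperature order in the Ising chain for $1/2<\sigma<1$. He also reports a related proof by Okuyama and Ohzeki. His estimate for doubling a window is the Ising counterpart of the Proposition below. It relies on a concavity theorem of Pei, whose proof uses a gauge transformation special to Ising spins.

In this paper we determine the spin exponents of the Heisenberg chain for all $1<\sigma<2$, and show that the chirality follows the spin up to the spin correlation length. To our knowledge neither statement has been proved before. The main step is a bound on thermal fluctuations at every length scale, uniform in the temperature and the system size.

## 2. Model

We take $L$ unit vectors $\vec S_i\in\mathbb R^3$ on a ring, with
$$H=-\sum_{i<j}J_{ij}\,\vec S_i\cdot\vec S_j .$$
The $J_{ij}$ are independent centered Gaussians. As in Ref. [4], their variances $v_{ij}$ are proportional to $r_{ij}^{-2\sigma}$, where $r_{ij}=(L/\pi)\sin(\pi|i-j|/L)$, and the variance per site is normalized. We use only that $v_{ij}$ is a function of the distance $d_{ij}$ along the ring, and that
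$$c\,d_{ij}^{-2\sigma}\le v_{ij}\le C\,d_{ij}^{-2\sigma}.\tag{1}$$

Throughout, $\sigma>1$, $0<T=1/\beta\le1$ and $L\ge L_0(\sigma)$. Positive constants $c,C$ may change from line to line, but never depend on $T$, $L$ or the interval considered. The thermal average, over one or two replicas, is $\langle\cdot\rangle$, and the disorder average is $\mathbb E$.

Define the thermal variance
$$V(r)=\mathbb E\big[\langle(\vec S_0\cdot\vec S_r)^2\rangle-\langle\vec S_0\cdot\vec S_r\rangle^2\big].$$
Isotropy and Gaussian integration by parts give
$$\langle S_i^aS_j^b\rangle=\tfrac13\delta_{ab}\langle\vec S_i\cdot\vec S_j\rangle,\qquad \mathbb E\,J_{ij}\langle\vec S_i\cdot\vec S_j\rangle=\beta v_{ij}V(d_{ij}).\tag{2}$$

In the scaling argument of Ref. [7], the long bonds between neighboring blocks of $\ell$ spins have energy of order $\ell^{1-\sigma}$. This equals $T$ at the length
$$\xi=T^{-1/(\sigma-1)}.$$
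The argument assumes that a block acts as one rigid object. That assumption is what we have to prove.

## 3. Multiscale analysis

The local chirality is $\chi_i=\vec S_{i+1}\cdot(\vec S_i\times\vec S_{i-1})$. The two correlation functions are
$$\Gamma_{\rm SG}(r)=\mathbb E\langle\vec S_0\cdot\vec S_r\rangle^2,\qquad \Gamma_{\rm CG}(r)=\mathbb E\langle\chi_0\chi_r\rangle^2 .$$
Their sums over the ring are the susceptibilities $\chi_{\rm SG}$ and $\chi_{\rm CG}$.

For matrices we write $A\cdot B={\rm tr}\,A^{\mathsf T}B$ and $\|A\|^2=A\cdot A$. For an interval $I$ of $\ell$ sites, let $X_I$ be the $\ell\times3$ matrix with rows $\vec S_i/\sqrt\ell$, and let $G_I=X_IX_I^{\mathsf T}$. Then $\|X_I\|=1$ and $\|G_I\|^2=\|X_I^{\mathsf T}X_I\|^2\ge1/3$.

The spin and chiral overlaps of two replicas on $I$ are
$$q=(X_I^{1})^{\mathsf T}X_I^{2},\qquad q_\chi=\frac1\ell\sum_{i\in I}\chi_i^1\chi_i^2 .$$
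Put $Q_{\rm SG}(\ell)=\mathbb E\langle\|q\|^2\rangle$ and $Q_{\rm CG}(\ell)=\mathbb E\langle q_\chi^2\rangle$. In either sector $Q(\ell)=\ell^{-2}\sum_{i,j\in I}\Gamma(d_{ij})$. Since $\Gamma\ge0$,
$$\chi_{\rm SG}\ge\ell\,Q_{\rm SG}(\ell),\qquad \chi_{\rm CG}\ge\ell\,Q_{\rm CG}(\ell).\tag{3}$$

Correlations in long-range models have power-law tails, so we define the correlation lengths as crossover scales. For a fixed small $\delta>0$, $\xi_{\rm SG}$ and $\xi_{\rm CG}$ are the smallest $\ell$ at which the corresponding $Q(\ell)$ is at most $\delta$.

### 3.1 Noncoplanarity

**Lemma 1.** *There is $\kappa>0$ such that, for every interval $I$ of $n$ sites, the event*
$$\mathcal N_I=\Big\{X_I^{\mathsf T}X_I\ge\kappa\mathbb 1,\quad \frac1n\sum_{i\in I}\chi_i^2\ge\kappa\Big\}$$
*satisfies $\mathbb E\langle 1_{\mathcal N_I^c}\rangle\le Ce^{-cn}$.*

*Proof.* Take $N=\lfloor n/6\rfloor$ disjoint groups of six consecutive sites. Name the spins of a group, in order, $\vec S_1,\vec S_2,\vec S_3,\vec S_{12},\vec S_{13},\vec S_{23}$. Let $\chi$ be the chirality of the first three, and put
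$$\mathcal E=\sum_{a<b}|\sqrt2\,\vec S_{ab}-\vec S_a-\vec S_b|^2 .$$
Up to a constant, $\mathcal E$ is a Heisenberg Hamiltonian with fixed couplings $k_{ij}$. It attains the value zero, and does so only when $\vec S_1,\vec S_2,\vec S_3$ are orthonormal. By compactness there is $\eta>0$ such that $\mathcal E\ge2\eta$ whenever $|\chi|<1/2$.

Let $h$ be the sum of $|J_{ij}|$ over the bonds leaving a group. Since $\sigma>1$, the sum of $h$ over all groups has mean at most $CN$. As a function of the standardized couplings, its squared Lipschitz constant is at most $CN$. By Gaussian concentration there is a constant $h_0$ such that at least half of the groups have $h\le h_0$, except with probability $e^{-cN}$.

Call a group strong if its 15 internal bonds satisfy $|J_{ij}-\lambda k_{ij}|\le1$. These events have probability at least $p(\lambda)>0$. They are independent of each other and of all the $h$.

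In a strong group with $h\le h_0$, the probability of $|\chi|<1/2$, given all other spins, is at most
$$\frac{e^{-\beta(\lambda\eta-2h_0-30)}}{{\rm vol}\{\mathcal E\le\eta\}},$$
where the volume is normalized. Fix $\lambda$ so that this is at most $1/2$ for all $\beta\ge1$.

On the event that half of the groups have $h\le h_0$, the number of groups with $|\chi|\ge1/2$ therefore dominates a binomial variable with $\lceil N/2\rceil$ trials and success probability $p/2$. So it is at least $pN/8$, except with probability $Ce^{-cN}$.

For each such group, $\sum_{a=1}^3\vec S_a\vec S_a^{\mathsf T}$ has trace 3 and determinant $\chi^2\ge1/4$. Its smallest eigenvalue is thus at least $1/9$. Summing over these groups proves the lemma. ∎

Let $\mathcal X$ be the set of $n\times3$ matrices with $\|X\|=1$ and $X^{\mathsf T}X\ge\kappa\mathbb 1$. On $\mathcal X$, the Gram matrix $G=XX^{\mathsf T}$ determines $X$ stably up to an orthogonal matrix:
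$$D(X,X'):=\min_{R\in O(3)}\|X-X'R\|^2\le\kappa^{-1}\|G-G'\|^2 .\tag{4}$$

This inequality is standard [12], and the proof is short. For the minimizing $R$, put $Y=X'R$. Then $X^{\mathsf T}Y$ is symmetric and nonnegative. With $\Sigma=X+Y$ and $\Delta=X-Y$, the matrix $\Sigma^{\mathsf T}\Delta$ is symmetric and $\Sigma^{\mathsf T}\Sigma\ge2\kappa\mathbb 1$. Hence
$$\|G-G'\|^2=\tfrac12{\rm tr}(\Sigma^{\mathsf T}\Sigma\,\Delta^{\mathsf T}\Delta)+\tfrac12{\rm tr}\big[(\Sigma^{\mathsf T}\Delta)^2\big]\ge\kappa\|\Delta\|^2 .$$

### 3.2 Random fields and random bonds

For a nonzero finite measure $\nu$, write $F_\nu[U]=T\log\int e^{U/T}d\nu$. The next lemma says that a block gains no more from a random field than from comparable random bonds, apart from a term due to its overall orientation.

**Lemma 2.** *Let $Z\in\mathbb R^{n\times3}$ and $W\in\mathbb R^{n\times n}$ have independent standard Gaussian entries. There is $C_1$, depending only on $\kappa$, such that for every $n$, every $\nu$ on $\mathcal X$, every $T>0$ and every $\lambda\ge0$,*
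$$\mathbb E F_\nu[\lambda\,Z\cdot X]\le\mathbb E F_\nu[C_1\lambda\,W\cdot XX^{\mathsf T}]+C_1\lambda .$$

We use two known facts about a square-integrable random vector $Y$. Let $\mathcal I_Y(s)$ be the mutual information between $Y$ and $Y+sZ$, with $Z$ an independent standard Gaussian vector. Let $w(Y)$ be the supremum of $\mathbb E\,Z\cdot Y$ over all couplings of $Y$ with a standard Gaussian vector.

The first fact is
$$\tfrac12\int_0^\infty\mathcal I_Y(s)\,ds\le w(Y)\le\sqrt2\int_0^\infty\mathcal I_Y(s)\,ds .\tag{5}$$
This is Corollary 2 of Ref. [13], a form of the majorizing measure theorem that builds on Ref. [14].

The second fact is the identity $d\mathcal I_Y/dt={\rm mmse}/2$ with $t=s^{-2}$ [15]. Here mmse is the minimum mean-square error in estimating $Y$ from $Y+sZ$. Since this error decreases with $t$,
$${\rm mmse}\le2s^2\mathcal I_Y(s).\tag{6}$$

*Proof of Lemma 2.* Let $X$ be any finitely supported random element of $\mathcal X$, and $G=XX^{\mathsf T}$. We claim that
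$$\mathcal I_X(s)\le(1+4/\kappa)\,\mathcal I_G(s)+C\log(1+s^{-2}).\tag{7}$$
For $s\ge1$ this follows from the Gaussian channel bound $\mathcal I_X(s)\le1/(2s^2)$.

For $s<1$, draw $\hat X$ from the posterior law of $X$ given $G+sW$. By (6), $\mathbb E\|G-\hat G\|^2\le4s^2\mathcal I_G(s)$. Take an $s$-net of $O(3)$ in operator norm with at most $(C/s)^3$ points, and choose $R$ in it to minimize $\|X-\hat XR\|$. By (4),
$$\mathbb E\|X-\hat XR\|^2\le(8/\kappa)s^2\mathcal I_G(s)+2s^2 .$$
The pair $(\hat X,R)$ carries information at most $\mathcal I_G(s)+3\log(C/s)$ about $X$. Given this pair, the observation $X+sZ$ adds at most $\mathbb E\|X-\hat XR\|^2/(2s^2)$. The chain rule gives (7).

The last term of (7) is integrable in $s$. Hence (5) yields
$$w(X)\le C_1w(G)+C_1 .\tag{8}$$

We pass from (8) to maxima as in Ref. [16]. Let $f$ be a real function on a finite subset of $\mathcal X$, and let $X_*$ maximize $\lambda Z\cdot X+f(X)$. The expected maximum is at most $\lambda w(X_*)+\mathbb Ef(X_*)$. On the other hand, coupling $W$ optimally with $G_*=X_*X_*^{\mathsf T}$ gives
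$$\mathbb E\max_X\,[C_1\lambda W\cdot G+f(X)]\ge C_1\lambda\,w(G_*)+\mathbb Ef(X_*).$$
With (8), this proves the lemma for maxima with arbitrary offsets $f$.

For finitely supported $\nu$, $F_\nu[U]$ is the mean of $\max_X[U(X)+T\log\nu(X)+T\gamma_X]$ over independent centered Gumbel variables $\gamma_X$. The lemma follows by conditioning on these. A general $\nu$ is approximated on finite nets of the compact set $\mathcal X$. ∎

### 3.3 Thermal fluctuations of a block

**Proposition.** *For every $\sigma>1$ and every interval $I$ of $\ell\le L$ sites,*
$$\bar V(\ell):=\frac1{\ell^2}\sum_{i,j\in I}V(d_{ij})\le C\,T\ell^{\sigma-1}=C(\ell/\xi)^{\sigma-1}.\tag{9}$$

*Proof.* Fix an integer $K\ge4$ so large that
$$8C_1^2(2/K)^{\sigma-1}\le\tfrac12 .\tag{10}$$
This is possible because $\sigma>1$. Let $m=\lceil A\log\ell\rceil$ with $A$ a large constant, and suppose first that $\ell$ is large.

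*Blocks.* Starting from $I$, split every block with $n\ge Km$ sites into $K$ consecutive children of nearly equal size. A child has between $n/(2K)$ and $2n/K$ sites, and every block has at least $m$ sites. Let $\Omega$ be the set of configurations for which $\mathcal N_B$ holds in every block $B$. There are at most $2\ell$ blocks, so for large $A$ Lemma 1 gives
$$\mathbb E\langle1_{\Omega^c}\rangle\le C/\ell .\tag{11}$$

To a block $B$ of $n$ sites attach an independent standard Gaussian matrix $W_B$, and set
$$U_B=a_B\,W_B\cdot G_B,\qquad a_B=\alpha n^{1-\sigma}.$$
This term gives each pair in $B$ a coupling of variance $2\alpha^2n^{-2\sigma}$. Summed over the blocks containing $i$ and $j$, the variance is at most $4\alpha^2d_{ij}^{-2\sigma}$. By (1), for a small constant $\alpha$ we may therefore write
$$-H=\sum_BU_B-H_{\rm rest}$$
up to a spin-independent term, with $H_{\rm rest}$ independent of all the $W_B$.

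Let $U_{<B}$ be the sum of $U_{B'}$ over the strict descendants $B'$ of $B$. For a measure $\nu$ on $\Omega$, put
$$\varphi_{B,\nu}(t)=\mathbb EF_\nu[U_{<B}+tU_B],\qquad g_B=\sup_\nu\,[\varphi_{B,\nu}(2)-\varphi_{B,\nu}(0)].$$
The supremum lets us absorb into $\nu$ all interactions that are independent of the matrices of $B$ and its descendants. The function $\varphi$ is even and convex, so
$$\varphi'(1)\le g_B,\qquad \varphi(t)-\varphi(1)\le(t-1)g_B\quad(1\le t\le2).\tag{12}$$

*Recursion.* Let $B$ have children $b$, with $n_b$ sites. Since $\|G-G'\|\le2\|X-X'\|$, for any two configurations
$$\mathbb E\,(2U_B-2U_B')^2\le\sum_b\lambda_b^2\|X_b-X_b'\|^2,\qquad\lambda_b=4a_B\sqrt{n_b/n}.$$
Gaussian interpolation shows that $\mathbb EF_\nu$ increases with the mean-square increments of the Gaussian term (the Sudakov–Fernique inequality). We may thus replace $2U_B$ by independent random fields on the children. We then apply Lemma 2 to one child at a time, conditioning on all other Gaussian variables:
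$$\begin{aligned}\varphi_{B,\nu}(2)&\le\mathbb EF_\nu\Big[U_{<B}+\sum_b\lambda_bZ_b\cdot X_b\Big]\\&\le\mathbb EF_\nu\Big[U_{<B}+\sum_bC_1\lambda_bW_b'\cdot G_b\Big]+C_1\sum_b\lambda_b .\end{aligned}$$

Now $U_{<B}=\sum_b(U_{<b}+U_b)$, and $U_b+C_1\lambda_bW_b'\cdot G_b$ has the law of $t_bU_b$, where
$$t_b=\sqrt{1+s_b^2},\qquad s_b=C_1\lambda_b/a_b=4C_1(n_b/n)^{\sigma-1/2}.$$
By (10), $s_b\le1$. Lower the $t_b$ to 1, one child at a time. By (12), each step costs at most $s_b^2g_b/2$, and we end at $\varphi_{B,\nu}(0)$. Thus
$$g_B\le\tfrac12\sum_bs_b^2g_b+4C_1\sqrt K\,a_B .$$

Put $x_B=g_B/a_B$. Using $\sum_b(n_b/n)^\sigma\le(2/K)^{\sigma-1}$ and (10),
$$x_B\le8C_1^2\sum_b(n_b/n)^\sigma x_b+4C_1\sqrt K\le\tfrac12\max_bx_b+4C_1\sqrt K .$$

A block without children has $x_B\le2\,\mathbb E\|W_B\|_{\rm op}\le4\sqrt{Km}$. Every such block lies at depth at least $k=\log(\ell/Km)/\log(2K)$. Since $m=O(\log\ell)$,
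$$x_I\le8C_1\sqrt K+4\sqrt{Km}\;2^{-k}\le C .$$

*Conclusion.* Take $d\nu=1_\Omega\,e^{-\beta H_{\rm rest}}dS$. By (12), the Gibbs measure conditioned on $\Omega$ satisfies $\mathbb E\langle U_I\rangle_\Omega\le g_I\le Ca_I$.

Removing the conditioning changes $\langle U_I\rangle$ by at most $2a_I\|W_I\|_{\rm op}\langle1_{\Omega^c}\rangle$. Its mean is at most $Ca_I$, by (11), the Cauchy–Schwarz inequality and $\mathbb E\|W_I\|_{\rm op}^2\le C\ell$. Hence $\mathbb E\langle U_I\rangle\le Ca_I$. For bounded $\ell$ the same bound follows directly from $|U_I|\le a_I\|W_I\|_{\rm op}$, with $I$ as the only block.

Finally, integration by parts in $W_I$ gives $\mathbb E\langle U_I\rangle=\beta a_I^2\,\bar V(\ell)$. Therefore $\bar V(\ell)\le CT/a_I$, which is (9). ∎

### 3.4 The spin ordering

**Theorem 1.** *Let $1<\sigma<2$. For $1\le\ell\le L$,*
$$\tfrac13-C(\ell/\xi)^{\sigma-1}\le Q_{\rm SG}(\ell)\le C(\xi/\ell)^{\sigma-1}.\tag{13}$$
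*If $\sigma<3/2$, then*
$$c\min(L,\xi)\le\chi_{\rm SG}\le C\min(L,\xi).\tag{14}$$
*If $\sigma\ge3/2$, (14) holds with an extra factor $\log^2(2/T)$ in the upper bound.*

In particular, for each fixed $\delta\in(0,1/3)$ and all sufficiently large $L$, we have $c\,\xi\le\xi_{\rm SG}\le C\xi$.

*Proof. Lower bounds.* We have $Q_{\rm SG}(\ell)=\mathbb E\langle\|G_I\|^2\rangle-\bar V(\ell)$, so the Proposition gives the first inequality in (13). The first inequality in (14) follows from (3), with $\ell$ of order $\min(L,c\xi)$.

*Upper bound in (13).* We use the relative-entropy form of the Mermin–Wagner argument [17]. For $1\le r\le L/2$, rotate spin $j$ about the $z$ axis by $\theta_j=\pi(1-d_{0j}/r)_+$. Let $\mathcal K$ be the relative entropy of the Gibbs measure with respect to its rotated image. By (2),
$$\mathbb E\mathcal K=\tfrac23\beta^2\sum_{i<j}\big[1-\cos(\theta_i-\theta_j)\big]v_{ij}V(d_{ij}).$$

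Also by (2), the rotation multiplies $\langle\vec S_0\cdot\vec S_r\rangle$ by $-1/3$. Pinsker's inequality then gives $\frac43|\langle\vec S_0\cdot\vec S_r\rangle|\le\sqrt{2\mathcal K}$.

We have $\sum_i(\theta_i-\theta_{i+s})^2\le C\min(s^2/r,r)$. Moreover, (9) with $\ell=2u$, together with $V\le1$, gives
$$\sum_{s\le u}V(s)\le Cu\min(1,Tu^{\sigma-1}).$$
Grouping the distances dyadically,
$$\Gamma_{\rm SG}(r)\le C\beta^2\sum_{u=1,2,4,\dots}u^{1-2\sigma}\min(1,Tu^{\sigma-1})\min(u^2/r,\,r).\tag{15}$$
For $\sigma<2$ this is at most $C\beta r^{1-\sigma}=C(\xi/r)^{\sigma-1}$. Averaging over pairs in $I$ completes (13).

*Upper bound in (14).* We need a summable tail, and use the complex rotation of McBryan and Spencer [10]. Fix $b\ge1$. Shift the azimuthal angle of spin $j$ by $i\tau_j$, where $\tau_j=-\frac\sigma2\log(b+d_{0j})$. For a bond $e=(i,j)$, put
$$\epsilon_e=\cosh(\tau_i-\tau_j)-1,\qquad P_e=S_i^xS_j^x+S_i^yS_j^y .$$
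The contour shift and (2) give
$$|\langle\vec S_0\cdot\vec S_r\rangle|\le\tfrac32(1+r/b)^{-\sigma/2}\Big\langle\exp\Big(\beta\sum_e\epsilon_eJ_eP_e\Big)\Big\rangle .$$

Square this by introducing two replicas, and average over $J$ at fixed spin configurations. Put $u_e=\beta\epsilon_e(P_e^1+P_e^2)$, so that $|u_e|\le2\beta\epsilon_e$. The factor $e^{\sum u_eJ_e}$ shifts the mean of $J_e$ by $v_eu_e$ and contributes $e^{\sum v_eu_e^2/2}$.

The logarithm of the normalized Gibbs density has $J_e$-derivative at most $2\beta$ in absolute value. Undoing the shift in both replicas therefore costs at most $e^{4\beta\sum v_e|u_e|}$. Since $2\epsilon_e^2+8\epsilon_e\le2[\cosh2(\tau_i-\tau_j)-1]$,
$$\Gamma_{\rm SG}(r)\le\tfrac94(1+r/b)^{-\sigma}e^{2\beta^2M},\qquad M=\sum_{i<j}v_{ij}\big[\cosh2(\tau_i-\tau_j)-1\big].\tag{16}$$

To bound $M$, order each contributing pair so that $x=b+d_{0i}<y=b+d_{0j}$. Each value of $x$ or $y$ belongs to at most two sites, and $d_{ij}\ge y-x$. The bracket in $M$ is at most $C(y-x)^2/x^2$ for $y\le2x$, and at most $(y/x)^\sigma$ for $y>2x$. The sum over $y$ is thus at most $Cx^{1-2\sigma}$ if $\sigma<3/2$, and at most $Cx^{-3/2}$ otherwise.

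If $\sigma<3/2$, then $M\le Cb^{2-2\sigma}$. Choosing $b=\xi$ gives $\Gamma_{\rm SG}(r)\le C(1+r/\xi)^{-\sigma}$, whose sum is at most $C\xi$. Together with $\chi_{\rm SG}\le L$, this proves (14).

If $\sigma\ge3/2$, then $M\le Cb^{-1/2}$, and we choose $b=\beta^4$. By (16), distances beyond $r_*=\beta^{4\sigma/(\sigma-1)}$ contribute $O(1)$ to $\chi_{\rm SG}$. For $r\ge\xi$, the terms of (15) with $u\le\xi$ or $u>r$ add up to at most $C\xi/r$, and each remaining term is at most $C\xi/r$. Hence $\Gamma_{\rm SG}(r)\le C(\xi/r)\log(2r)$. Summing up to $r_*$ gives $\chi_{\rm SG}\le C\xi\log^2(2/T)$. ∎

### 3.5 The chirality ordering

We now turn to the chirality. Let $\overline{\chi^2}=\ell^{-1}\sum_{i\in I}(\chi_i^1)^2$ be its mean-square amplitude in the first replica.

**Theorem 2.** *For every $\sigma>1$ and $3\le\ell\le L$,*
$$\mathbb E\Big\langle\big(q_\chi-{\rm sgn}(\det q)\,\overline{\chi^2}\,\big)^2\Big\rangle\le C\big[(\ell/\xi)^{\sigma-1}+\ell^{-2}\big].\tag{17}$$
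*Moreover, $Q_{\rm CG}(\ell)\ge c$ for all $\ell\le\min(L,c\xi)$, and $\chi_{\rm CG}\ge c\min(L,\xi)$.*

*Proof.* We have $\mathbb E\langle\|G_I^1-G_I^2\|^2\rangle=2\bar V(\ell)$. Write $D=D(X_I^1,X_I^2)$, which is always at most 2. Lemma 1, (4) and (9) give
$$\mathbb E\langle D\rangle\le C\big[(\ell/\xi)^{\sigma-1}+e^{-c\ell}\big].$$

Let $R$ attain the minimum defining $D$. Then $qR$ is nonnegative, so $\det R={\rm sgn}\det q$ almost surely. Put $\rho_i=|\vec S_i^1-R^{\mathsf T}\vec S_i^2|$, so that $\ell^{-1}\sum_{i\in I}\rho_i^2=D$. Except at the two end sites of $I$, multilinearity gives
$$|\chi_i^2-(\det R)\,\chi_i^1|\le\rho_{i-1}+\rho_i+\rho_{i+1},$$
where the superscripts label replicas. Hence $|q_\chi-(\det R)\,\overline{\chi^2}|\le3\sqrt D+4/\ell$, which proves (17).

Lemma 1, applied to the whole ring, shows that the mean-square local chirality is at least $\kappa/2$. By (17) and the triangle inequality, $Q_{\rm CG}(\ell)\ge\kappa^2/16$ for $\ell_0\le\ell\le c\xi$, with a constant $\ell_0$. For $\ell<\ell_0$, use $Q_{\rm CG}(\ell)\ge\Gamma_{\rm CG}(0)/\ell\ge\kappa^2/(4\ell_0)$. The susceptibility bound follows from (3). ∎

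Thus $\xi_{\rm CG}\ge c\,\xi_{\rm SG}$ for $1<\sigma<2$ and small $\delta$.

**Remark.** For completeness we check that $\xi_{\rm CG}$ is finite at every $T>0$. This is a bounded-surface-energy argument of the kind used in Ref. [9], and we do not claim it as new.

Take adjacent intervals of $\ell$ sites, with chiral overlaps $q_\chi$ and $q_\chi'$, and put $Y=q_\chi q_\chi'$. Then
$$\Delta_\ell:=Q_{\rm CG}(\ell)-Q_{\rm CG}(2\ell)=\tfrac14\mathbb E\langle(q_\chi-q_\chi')^2\rangle,\qquad\mathbb E\langle Y\rangle=Q_{\rm CG}(2\ell)-\Delta_\ell .$$
Reverse the spins of one replica on the second interval. This changes $Y$ into $-Y$, up to an error $8/\ell$. By (1) and (2), the joint law $P$ of couplings and replicas has relative entropy at most $C\beta^2\sum_ss^{1-2\sigma}\le C\beta^2$ with respect to its image $P'$.

Suppose that $Q_{\rm CG}(2\ell)\ge\delta$ and $\ell\ge64/\delta$. Then either $\Delta_\ell\ge\delta/2$, or $P(Y\ge\delta/4)\ge\delta/4$. In the second case, the entropy inequality $P(\mathcal A)\log[1/P'(\mathcal A)]\le C\beta^2+\log2$ gives
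$$P(Y\le-\delta/8)\ge e^{-4(C\beta^2+1)/\delta}.$$
In both cases $\Delta_\ell$ is bounded below by a positive function of $\delta$ and $T$.

The $\Delta_\ell$ over dyadic $\ell$ sum to at most one. So $Q_{\rm CG}(\ell_1)<\delta$ for some $\ell_1(\delta,T)$ independent of $L$. Splitting a longer interval into pieces gives $Q_{\rm CG}(\ell)^{1/2}\le\delta^{1/2}+\ell_1/\ell$. Hence there is no CG order at any $T>0$.

## 4. Summary and discussion

For the Heisenberg chain with $1<\sigma<2$ we have proved
$$\nu_{\rm SG}=\gamma_{\rm SG}=\frac1{\sigma-1}.$$
The bounds match up to constant factors for the correlation length throughout this range, and for the susceptibility when $\sigma<3/2$. This confirms the scaling prediction of Ref. [7] for three-component spins. On scales $1\ll\ell\ll\xi$, two replicas agree up to one orthogonal matrix, whose determinant fixes the sign of their chiral overlap. Spin and chirality do not decouple on these scales, and the chirality cannot lose its correlation before the spin does.

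At $\sigma=1.1$, the statement $T_{\rm SG}=0$ of Ref. [4] is sharpened to $\xi_{\rm SG}\asymp T^{-10}$ and $\chi_{\rm SG}\asymp\min(L,T^{-10})$. The proposed CG transition at $T\simeq0.05$ does not survive the thermodynamic limit. A ring of $L$ spins nevertheless looks ordered in both sectors below a temperature $cL^{-0.1}$. Between $L=64$ and $L=1024$ this scale changes only by the factor $16^{-0.1}\simeq0.76$. That offers a natural reading of the slowly moving crossings in Refs. [4,5], although our constants are too crude to predict their position.

Our result for the chirality is one-sided. We have not proved $\xi_{\rm CG}\le C\xi_{\rm SG}$, because the slow twist used for the spin cannot reverse a handedness. A zero-temperature decoupling with $\nu_{\rm CG}>\nu_{\rm SG}$ is therefore not excluded. The exponents for $\sigma\ge2$ and the ordering for $\sigma\le1$ are also outside the present results.
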